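# Disjoint Paths and Topological Minors in Subexponential Time

Claude

*Autonomous unpublished manuscript*

## Abstract

*Topological Minor Containment (TMC)* asks whether a host graph contains a subdivision of a pattern graph. Its rooted version includes *Disjoint Paths*, in which given pairs of terminals must be joined by vertex-disjoint paths. The recent refutation of the Exponential Time Hypothesis reopens the question of whether these problems can be solved in time subexponential in the size of the host. The new satisfiability algorithms do not answer it directly: they save a factor of about $\sqrt{\log n}$ in the exponent, while recording which path uses each vertex loses a factor of $\log n$.

We answer the question positively. For a host with $N$ vertices and edges in total, and an arbitrary pattern, we solve TMC deterministically in time $2^{O(N(\log\log N)^2/\sqrt{\log N})}$ and polynomial space. The graphs may be directed, and the instance may restrict the positions of the branch vertices and the lengths of the paths. We also show that Disjoint Paths, with any number of terminal pairs, can be solved in time $2^{o(n)}$ on $n$-vertex graphs of average degree $2^{o((\log n)^{1/4})}$.

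## 1 Introduction

### 1.1 Disjoint Paths and Topological Minors

In *Disjoint Paths* we are given a graph with $n$ vertices and $m$ edges, together with $k$ pairs of terminals. We must join each pair by a path so that no two paths share a vertex. The problem is NP-complete [9]. On undirected graphs it is fixed-parameter tractable in $k$ [14], whereas on directed graphs it is NP-complete already for $k=2$ [5].

In *Topological Minor Containment (TMC)*, also called Subgraph Homeomorphism, the required connections form an arbitrary pattern graph, and the terminals have to be chosen as well. For undirected graphs it is fixed-parameter tractable in the size of the pattern [7]. We are concerned with patterns that may be as large as the host. Lingas and Wahlen [12] solve Disjoint Paths in time $2^n n^{O(1)}$, and TMC by also trying all positions of the terminals.

The Exponential Time Hypothesis (ETH) [8] excludes running time $2^{o(n+m)}$ for both problems. It was refuted in October 2026 in preprints of Anthropic [1] and OpenAI [13]. Subexponential algorithms have followed for Hamiltonicity and for Set Cover with small sets [10], and for the chromatic number in terms of the number of edges [6]. We know of no such algorithm for Disjoint Paths with unrestricted $k$, or for TMC, even on graphs of bounded degree.

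### 1.2 Relation Between TMC and CSP

The new algorithms extend to the *Constraint Satisfaction Problem (CSP)*. If the constraints read $W$ bits in total, and none reads more than $W^{0.9}$, then satisfiability can be decided in time $2^{O(W/\sqrt{\log W})}$ [6, 10]. To obtain a subexponential algorithm on hosts of size $N$, we therefore need a description of a solution that can be checked by reading $o(N\sqrt{\log N})$ bits.

A solution is easily described by one bit per edge. The difficulty lies in checking it. Each path must reach its own terminal, and the usual way to enforce this is to carry the name of that terminal along the path. In TMC there is a second difficulty: the pattern may have linearly many vertices, so we cannot afford even to write down all their images.

### 1.3 Outline of the Paper

We guess the roles of a few host vertices, called *anchors*, and name other vertices by walks from an anchor. We then cut the solution into small pieces that are checked separately. Adjacent pieces must agree where they meet, and the cost of checking this is the distance to an anchor. Our main observation is that the cuts can be placed so that these distances sum to $O(N\log\log N)$, whatever the pattern.

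Section 2 gives definitions and states the two results from recent preprints on which we rely. Section 3 bounds the degrees and constructs the pieces. Section 4 presents the algorithm, Section 5 gives its applications, and Section 6 concludes.

Several ingredients are adapted from earlier work. Anchors are chosen like the landmarks of compact routing schemes and distance oracles [3, 15], and the pieces are obtained by region growing [2, 11]. The use of canonical representatives in Section 3.3 and the grouped encoding in Section 4.1 follow Koana, Kumabe and Nederlof [10], whose work is the closest to ours.

## 2 Background

Digraphs have no loops or parallel arcs. The *degree* of a vertex is its number of incident arcs. *Paths* are directed and simple, while *walks*, distances and connectivity ignore directions. Logarithms are binary.

An instance of TMC consists of a *pattern* digraph $H$, a *host* digraph $G$, a set $\mathrm{list}(v)\subseteq V(G)$ for each $v\in V(H)$, and a set $\mathrm{len}(e)$ of allowed positive lengths for each arc $e$ of $H$. An *embedding* $\varphi$ assigns:

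- distinct vertices $\varphi(v)\in\mathrm{list}(v)$ to the pattern vertices;
- to each arc $e=uv$, a path $\varphi(e)$ from $\varphi(u)$ to $\varphi(v)$ with length $|\varphi(e)|\in\mathrm{len}(e)$.

No interior vertex of a path may lie on another path or be the image of a pattern vertex. The problem is to decide whether an embedding exists.

Undirected instances are covered by replacing each host edge with two opposite arcs and orienting the pattern arbitrarily. Disjoint Paths is the case in which $H$ is a matching, the lists are singletons, and all lengths are allowed.

**Instance 1.** Let $G$ have arcs $s_1a,\ s_2a,\ at_1,\ at_2,\ s_1b,\ bc,\ ct_1$. Let $H$ have arcs $u_1v_1$ and $u_2v_2$, with $\mathrm{list}(u_i)=\{s_i\}$, $\mathrm{list}(v_i)=\{t_i\}$ and all lengths allowed. The only embedding uses the paths $s_1bct_1$ and $s_2at_2$.

Write $n=|V(G)|$, $m=|E(G)|$ and $k=|E(H)|$ for the input instance. We may assume $|V(H)|\le n$ and $k\le m$, since otherwise there is no embedding. The paths of an embedding have total length at most $n+k$.

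Throughout, $N$ and $d$ are integers such that
$$N\ge n+k,\qquad m\le dN,\qquad 1\le d\le 2^{(\log N)^{1/4}}. \tag{1}$$
One valid choice is always $N=n+m$ and $d=1$. We assume that $N$ is sufficiently large, and put
$$\Delta=\lceil d\log^2N\rceil,\qquad L=\lceil\log^3N\rceil .$$
Thus $\Delta=N^{o(1)}$ and $L\le\Delta^2$.

### 2.1 Known Results

The first result is a special case of Gaspers' algorithm for Ring CSPs, which builds on [1]. It is obtained by taking $0/1$-valued constraints over the ring $\mathbb Z/2^{W+1}\mathbb Z$.

**Theorem 1** ([6, Theorem 27]). *Consider a CSP instance with Boolean variables whose constraints are given by oracles. Suppose that every arity is at most $B$ and that the arities sum to at most $W$. Then satisfiability can be decided deterministically with $2^{O(W/\sqrt{\log(2+W/B)})}$ steps and oracle calls, in polynomial space.*

The second is a container lemma. A family of sets is *downward-closed* if it contains every subset of each of its members.

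**Theorem 2** ([10, Lemma 3.1]). *Let $\mathcal S\subseteq2^U$ be downward-closed, let $\ell$ be a positive integer, and let $D\ge1$. Suppose that $\mathcal S$ has fewer than $D^\ell$ members of size at most $\ell$. Then one can list fewer than $D^\ell$ subsets of $U$, each of size less than $2\ell D$, such that every member of $\mathcal S$ lies in one of them. If membership in $\mathcal S$ can be tested in time $\tau$ and space $\sigma$, the listing takes time $\tau D^{2\ell}|U|^{O(1)}$ and space $\sigma+|U|^{O(1)}$.*

### 2.2 A Naive Algorithm

Consider Disjoint Paths on a host of bounded degree. Label each arc with the index of the path that uses it, or with zero, and check the labels at each vertex. The constraints read $\Theta(n\log k)$ bits. For $k=n^{\Omega(1)}$, Theorem 1 then gives time $2^{O(n\sqrt{\log n})}$, which is worse than $2^n$. The next section prepares a more economical encoding.

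## 3 Decomposing an Embedding

### 3.1 Pinning and Degree Reduction

The *role* of a host vertex $z$ in an embedding is one of the following:

- $z$ is unused;
- $z$ is the image of a specified pattern vertex $v$;
- $z$ is the $j$th interior vertex of $\varphi(e)$, where $e$, $j$ and $|\varphi(e)|$ are specified.

Given proposed roles for a set $Z$ of host vertices, we *pin* $Z$ as follows. Unused vertices are deleted from the host. If $z$ is to be the image of $v$, we intersect $\mathrm{list}(v)$ with $\{z\}$. If some roles concern an arc $e$, we subdivide $e$ by one new pattern vertex with list $\{z\}$ for each such $z$, in the proposed order. Each new arc receives the single length dictated by the roles. We discard proposals that are inconsistent or specify a length outside $\mathrm{len}(e)$.

The embeddings of the new instance correspond exactly to the old embeddings in which $Z$ has the proposed roles. Each vertex has $N^{O(1)}$ possible roles. Hence there are $2^{O(N/\log N)}$ ways to choose and pin a set of $O(N/\log^2N)$ vertices.

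**Example 1.** In Instance 1, pin $c$ as the second interior vertex of a path of length three for $u_1v_1$. This arc is replaced by $u_1w$, of length two, and $wv_1$, of length one, where $\mathrm{list}(w)=\{c\}$.

**Definition 1.** An instance is *reduced* if both digraphs have maximum degree at most $\Delta$, the host has at most $N\Delta$ vertices, the pattern has $O(N)$ vertices, and the paths of every embedding have total length at most $3N$.

**Lemma 1.** *In time $2^{O(N/\log N)}$ and polynomial space, we can list reduced instances such that the input has an embedding if and only if one of them does.*

*Proof.* Subdivide every host arc twice, multiply the allowed lengths by three, and keep the lists. The resulting instance is equivalent to the input. Its host has $n+2m\le N\Delta$ vertices, and its embeddings have total path length at most $3N$.

Let $Z$ be the set of host vertices of degree greater than $\Delta$. These are original vertices, and $|Z|\le2m/\Delta\le2N/\log^2N$. Pin $Z$ in every way in which the proposed positions on paths are multiples of three. Every allowed length is then at least three.

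Let $p$ be a pattern vertex pinned to some $z\in Z$. For each arc $e$ incident with $p$, replace this end of $e$ by a new pattern vertex of degree one, and subtract one from the allowed lengths of $e$. The list of the new vertex consists of the out-neighbours of $z$ if $p$ was the tail of $e$, and of its in-neighbours otherwise. Finally, delete all such $p$ from the pattern, and delete $Z$ from the host and the lists.

All lengths remain positive, and no two vertices of $Z$ were adjacent. So an embedding of the pinned instance gives an embedding of the new one by removing the ends of paths that lie in $Z$. Restoring those ends gives the converse.

The new pattern has at most $n+2(k+|Z|)=O(N)$ vertices. If it has a vertex of degree greater than $\Delta$, it has no embedding and we discard it. ∎

### 3.2 Anchors and Regions

In this subsection, $F$ is an undirected graph of maximum degree at most $\Delta$ in which every component has at least $L$ vertices. For a set $A\subseteq V(F)$ of *anchors*, let $r(x)$ be the distance in $F$ from $x$ to $A$.

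**Lemma 2.** *There is a set $A$ of at most $|V(F)|(1+\ln L)/L$ anchors such that, for every $x$, fewer than $L$ vertices are at distance less than $r(x)$ from $x$. In particular, $r(x)<L$.*

*Proof.* For each $x$, fix a set of $L$ vertices nearest to $x$. Put every vertex in $A$ independently with probability $(\ln L)/L$. Then add every $x$ whose set was missed, which happens with probability at most $1/L$. The resulting set has the required distance property, and its expected size is at most the stated bound. ∎

The next lemma shows that we can cut $F$ into small parts while cutting few edges that are far from the anchors.

**Lemma 3.** *Let $A$ be as in Lemma 2. Then $V(F)$ has a partition into connected sets, called regions, with the following properties.*

1. *Every region has fewer than $L$ vertices.*
2. *If $x$ and $y$ lie in the same region, their distance in $F$ is at most $2r(x)$.*
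3. *Summing over the edges $xy$ that join different regions,*
$$\sum_{xy}\bigl(1+r(x)+r(y)\bigr)=O\bigl((|V(F)|+|E(F)|)\log\Delta\bigr).$$

*Proof.* Put $\lambda=\log(L\Delta)=O(\log\Delta)$. We remove regions one at a time. An edge between two regions is charged to the one removed first. The function $r$ always refers to the original graph.

Choose a remaining vertex $c$ and let $\rho=r(c)$. If $\rho\le4\lambda$, remove the region $\{c\}$. Its charge is at most $(8\lambda+2)\deg_F(c)$.

Otherwise, let $J=\lfloor\rho/2\rfloor$, so that $J\ge\rho/3>\lambda$. For $0\le j\le J$, let $B_j$ be the ball of radius $j$ around $c$ in the remaining graph, and let $\mu_j$ be one plus the number of edges inside $B_j$. Since $J<\rho$, Lemma 2 gives $|B_J|<L$. Thus $\mu_0=1$ and $\mu_J\le L\Delta=2^\lambda$. Hence there is a $j<J$ with
$$\frac{\mu_{j+1}}{\mu_j}\le2^{\lambda/J}\le1+\frac{\lambda}{J}\le1+\frac{3\lambda}{\rho}.$$
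Remove the region $B_j$.

Any two vertices of $B_j$ are at distance at most $\rho$, and every $x\in B_j$ has $r(x)\ge\rho/2$. This proves the first two properties.

At most $\mu_{j+1}-\mu_j\le3\lambda\mu_j/\rho$ edges leave $B_j$ in the remaining graph. Both ends of such an edge are within distance $J$ of $c$, so the edge contributes at most $1+3\rho\le4\rho$. The charge is therefore at most $12\lambda\mu_j$. The values $\mu_j$ of the removed regions sum to at most $|V(F)|+|E(F)|$, which proves the third property. ∎

**Example 2.** If $F$ is a long path and the anchors are roughly $L$ steps apart, a cut may cost order $L$, but few cuts are needed. If $F$ is a cubic expander, a constant fraction of the edges must be cut. In that case balls grow quickly, so Lemma 2 gives $r(x)=O(\log L)$ and each cut is cheap.

### 3.3 Representatives for Small Components

Components with small images need not contain anchors. We locate them in a different way.

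Fix a reduced instance, and put $s_0=\log N/\log\Delta$ and $\ell=\lfloor N/\log^3N\rfloor$. For each positive integer $s<s_0$, let $U_s$ consist of the pairs $(C,Q)$ such that $C$ is a component of $H$, the set $Q\subseteq V(G)$ is connected and has size $s$, and $C$ has an embedding in $G[Q]$.

A connected set of size $s$ can be traversed by a walk of fewer than $2s$ steps. So $X_s=N\Delta^{2s+1}$ bounds both the number of sets $Q$ and the number of components $C$. As $s<s_0$, both $X_s$ and $s^s$ are polynomial in $N$. We can therefore compute $U_s$ in polynomial time by exhaustive search.

Regard $U_s$ as the edge set of a bipartite graph. Two matchings in this graph are *equivalent* if they cover the same components $C$ and the same sets $Q$. Put $D_s=(3X_s/\ell)^2=\Delta^{O(s)}$.

**Lemma 4.** *In time $2^{O(N/\log N)}$ and polynomial space, we can list tuples $(K_s)_{s<s_0}$, with $K_s\subseteq U_s$ and $|K_s|<2\ell D_s$, such that the following holds. For every choice of matchings $M_s\subseteq U_s$, there is a listed tuple in which each $K_s$ contains a matching equivalent to $M_s$.*

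*Proof.* Give the $i$th element of $U_s$ weight $2^i$. Let $\mathcal S_s$ contain the unique lightest matching from each equivalence class. Membership can be tested in polynomial time by computing a minimum-weight perfect matching.

The family $\mathcal S_s$ is downward-closed. Indeed, replacing a submatching by a lighter equivalent one makes the whole matching lighter without changing its class.

A member of $\mathcal S_s$ is determined by the vertices that it covers. Hence at most $(eX_s/\ell)^{2\ell}<D_s^\ell$ members have size at most $\ell$. Apply Theorem 2 for each $s$, and take all combinations of the resulting sets. The logarithm of the running time is $O(\ell s_0^2\log\Delta)=O(N/\log N)$. ∎

## 4 An Algorithm for TMC

### 4.1 Messages and Their Encodings

It is convenient to describe our CSP instances as exchanges of short messages.

**Definition 2.** A *message system* has at most $2N\Delta$ *sites*, an alphabet of size $\Delta^2$, and a bound $b=\Delta^{O(1)}$.

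A *message* consists of a sending site and a nonempty word of length at most $b$. A polynomial-time rule either declares the message invalid or determines its receiving site. Each site has a polynomial-time *test*, whose input is the multisets of messages that the site sends and receives.

A *run* is a multiset of valid messages that passes all tests, and in which every site sends at most $b$ messages and receives at most $b$ messages. Its *length* is the total length of its words.

The length of a run does not include the names of the senders. The next lemma shows that these names need not be paid for in full.

**Lemma 5.** *Let $N\le M\le N\log N$. We can decide whether a message system has a run of length at most $M$ in time $2^{O(M\log\Delta/\sqrt{\log N})}$ and polynomial space.*

*Proof.* Divide the sites as evenly as possible into $g=\lceil N^{1/4}\rceil$ groups. Let $a_{ijt}$ be the number of valid messages of length $t$ from group $i$ to group $j$. These numbers can be found by enumeration, and
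$$\sum_{i,j}a_{ijt}\le2N\Delta^{2t+1}\le N\Delta^{4t}.$$

Try all tables $(h_{ijt})$ giving the numbers of such messages in the run. There are at most $(M+1)^{g^2b}=2^{N^{1/2+o(1)}}$ tables. Keep only those with $\sum t\,h_{ijt}\le M$ in which no group sends or receives more than $b$ messages per site.

For each triple $(i,j,t)$, introduce Boolean variables that hold the index of a multiset of $h_{ijt}$ messages chosen from the $a_{ijt}$ possibilities. For $0<x\le1/2$, the number of multisets of size $h$ from $a$ objects is at most
$$x^{-h}(1-x)^{-a}\le x^{-h}4^{ax}.$$
Taking $x=\Delta^{-5t}$, we see that the total number of variables is at most
$$\sum_{i,j,t}\bigl(5t\,h_{ijt}\log\Delta+2a_{ijt}\Delta^{-5t}+1\bigr)=O(M\log\Delta).$$

Introduce one constraint for each group. It reads the indices of the multisets sent and received by that group, and rejects indices that are out of range. It then decodes the multisets, and checks the test and the bound $b$ at each of its sites. The resulting instance is satisfiable exactly when there is a run with the chosen table.

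Each variable occurs in at most two constraints. A group handles $N^{3/4+o(1)}$ messages, and each needs at most $\log N+4b\log\Delta=N^{o(1)}$ bits. So every arity is at most $N^{3/4+o(1)}$. A constraint can be evaluated in time $2^{N^{3/4+o(1)}}$ and polynomial space, by enumerating multisets to decode the indices. Theorem 1 now gives the result. ∎

### 4.2 Local Plans

Fix a reduced instance, a tuple $(K_s)$ from Lemma 4, and a set of pattern vertices with singleton lists. We call these pattern vertices *anchors* too. We now define a message system whose sites are the vertices of $H$ and of $G$.

Number the arcs at every vertex. A walk of $j$ steps from a known vertex can then be written with $j$ symbols. The alphabet leaves room for separators and flags.

A *locator* at a pattern vertex $v$ names a host vertex in one of three ways:

- **(L1)** by a walk in $H$ from $v$ to an anchor, followed by a walk in $G$ from the vertex in that anchor's list;
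- **(L2)** by its full name, which takes $O(s_0)$ symbols;
- **(L3)** by a triple $(s,j,i)$, meaning the $i$th vertex of the $j$th set $Q$ with $(C,Q)\in K_s$, where $C$ is the component of $v$.

**Definition 3.** A *piece* is a nonempty connected set $P\subseteq V(H)$. Let $H_P$ consist of $P$, the arcs with tails in $P$, and the heads of those arcs. Its vertices outside $P$ are *foreign*. A *local plan* for $P$ is an embedding $\psi$ of $H_P$ in $G$. Its *footprint* consists of $\psi(P)$ and the interior vertices of its paths.

A footprint is connected in $G$. There are three kinds of messages.

**Plans.** A plan is sent by a pattern vertex $v$ to itself. It describes a piece $P\ni v$ and a local plan $\psi$ for $P$. Its word consists of a locator for $\psi(v)$ and a walk from $v$ that traverses every arc of $H_P$ twice. Each step is accompanied by the corresponding host path, read in the direction of the step, and by a flag saying whether the vertex reached is in $P$. Apart from the locator, the word has length $O(1+\sum_e|\psi(e)|)$.

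**Claims.** A claim $(w,x)$ is sent between pattern vertices, and asserts that $w$ has image $x$. Its word consists of a walk from the sender to $w$, a walk from $w$ to the receiver, and a locator at $w$ for $x$.

**Parcels.** A parcel describes a walk in $H$ or in $G$, some of whose positions are marked. It is received by the first vertex of the walk. An *initial* parcel is sent by a pattern vertex, and its walk starts either at that vertex or at a host vertex given by a locator.

The *halves* of a parcel with $p\ge2$ positions consist of its first $\lceil p/2\rceil$ and last $\lfloor p/2\rfloor$ positions, with their marks. The receiver of the parcel can send either half with $O(p)$ symbols, by repeating the marked walk and saying which half is meant.

The tests are as follows.

- **(T1)** A pattern vertex sends at most one plan. If it sends a plan $(P,\psi)$, it is a *leader*. A leader sends one claim $(w,\psi(w))$ for each foreign vertex $w$, and exactly two initial parcels. Their marked positions list $P$ and the footprint, respectively, without repetition. No other claims or initial parcels are sent.
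- **(T2)** A vertex that receives a claim $(w,x)$ must be a leader whose plan $(P,\psi)$ has $w\in P$ and $\psi(w)=x$.
- **(T3)** The non-initial parcels sent by a site are exactly the halves of the parcels with at least two positions that it receives, counted with multiplicity.
- **(T4)** Every pattern vertex receives exactly one parcel consisting of a single marked position. Every host vertex receives at most one.

The validity of a message, its receiver and all four tests can be computed in polynomial time.

**Lemma 6.** *If this system has a run, then the instance has an embedding.*

*Proof.* By (T3) and downward induction on the number of positions, the parcels in the run are exactly those obtained by repeatedly halving the initial parcels, counted with multiplicity. Each marked position of an initial parcel therefore produces exactly one parcel consisting of a single marked position, and all such parcels arise in this way. By (T1) and (T4), the leaders' pieces partition $V(H)$, and their footprints are pairwise disjoint.

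Define $\varphi(v)$ by the plan of the piece containing $v$. Define $\varphi(e)$ by the plan of the piece containing the tail of $e$. If the head $w$ of $e$ is foreign to that piece, then (T1) and (T2) ensure that $\varphi(e)$ ends at $\varphi(w)$.

Lists and lengths are respected by the local plans. Every image of a pattern vertex, and every interior vertex of a path, lies in the footprint of the plan that defines it. These vertices are distinct within one plan, and different footprints are disjoint. Hence $\varphi$ is an embedding. ∎

### 4.3 The Algorithm

In Algorithm 1, $c$ is a sufficiently large absolute constant.

> **Algorithm 1: Deciding TMC**
>
> 1. For each reduced instance given by Lemma 1:
> 2. &emsp;For each way to choose at most $N/\log^2N$ host vertices and pin them as used vertices:
> 3. &emsp;&emsp;Take the corresponding pattern vertices as anchors.
> 4. &emsp;&emsp;For each tuple $(K_s)$ given by Lemma 4 for the pinned instance:
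> 5. &emsp;&emsp;&emsp;Form the message system of Section 4.2, with $b=\Delta^c$.
> 6. &emsp;&emsp;&emsp;If it has a run of length at most $cN\log\Delta$, return YES.
> 7. Return NO.

The pinned instance in line 2 is still reduced, since pinning adds only $O(N)$ pattern vertices, each of degree two.

**Theorem 3.** *Let $N$ and $d$ satisfy (1). Then TMC can be solved deterministically, in polynomial space, in time*
$$2^{O\left(N(\log d+\log\log N)^2/\sqrt{\log N}\right)}.$$

*Proof.* Algorithm 1 examines $2^{O(N/\log N)}$ message systems, one at a time. By Lemma 5, each takes time $2^{O(N\log^2\Delta/\sqrt{\log N})}$. This gives the time and space bounds. By Lemmas 1 and 6, an answer YES is correct.

For the converse, suppose that some reduced instance has an embedding $\varphi$. We show that one of the systems has a sufficiently short run.

*Choosing the anchors.* Let $F_0$ be the undirected graph formed by the images of the pattern vertices and by the paths of $\varphi$. It has $O(N)$ vertices and edges, and its components correspond to those of $H$. Call a component *large* if it has at least $L$ vertices in $F_0$, and *small* otherwise. Let $F$ be the union of the large components of $F_0$.

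Apply Lemma 2 to $F$. It gives $O(N\log L/L)\le N/\log^2N$ anchors. Pin them with their roles in $\varphi$, and continue to write $H$ and $\varphi$ for the resulting pattern and embedding.

No path now has an anchor in its interior. Since $r(x)<L$ on $F$, every path in a large component has length at most $2L$. Paths in small components satisfy this bound too.

*Choosing the tuple.* For each $s<s_0$, match every component whose image has exactly $s$ vertices to the vertex set of its image. This is a matching $M_s\subseteq U_s$. By Lemma 4, some listed tuple contains equivalent matchings.

Embed these components afresh, each inside the set to which it is now matched. The sets used are the same pairwise disjoint sets as before, so we still have an embedding, which we again call $\varphi$. The large components are unchanged.

*Choosing the pieces.* Each small component of $H$ forms one piece. For the large components, apply Lemma 3 to $F$. For each region $R$, take $\{v\in V(H):\varphi(v)\in R\}$ as a piece, provided it is nonempty.

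A walk in $F$ without repeated vertices that joins images of pattern vertices consists of whole paths $\varphi(e)$. It therefore corresponds to a walk in $H$ that is no longer. In particular, the pieces are connected. Each piece has fewer than $L$ vertices.

Choose a leader in every piece, and let it send the restriction of $\varphi$ as its plan. Send each claim to the leader of the piece containing the claimed vertex. For the initial parcels, use tours of spanning trees of the piece and of its footprint, marking first visits. Send all the halves required by (T3). These messages pass the four tests. It remains to choose their words and bound their lengths.

*Claims.* Claims occur only in large components. For a pattern vertex $v$ in such a component, write $r(v)=r(\varphi(v))$. A shortest walk in $F$ to an anchor gives a locator of type (L1) at $v$ for $\varphi(v)$, of length $O(1+r(v))$.

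Consider a claim caused by an arc $e=uw$ between different pieces. By Lemma 3(2), the sender is within distance $2r(u)+1$ of $w$ in $H$, and the receiver is within distance $2r(w)$ of $w$. The path $\varphi(e)$ contains an edge $xy$ between different regions, and both $r(u)$ and $r(w)$ are at most $|\varphi(e)|+r(x)$. So the claim has length $O(|\varphi(e)|+r(x))$.

Different arcs give different edges $xy$. By Lemma 3(3), all the claims together have length $O(N\log\Delta)$.

*Locators of the leaders.* The locator for a leader's image is used twice, once in its plan and once in an initial parcel.

In a large component, every region is incident with an edge $xy$ to another region, since it has fewer than $L$ vertices. If $x$ is the end in the region of the leader $v$, then $r(v)\le3r(x)$ by Lemma 3(2). Each edge is charged by at most two leaders, so these locators have total length $O(N\log\Delta)$.

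A small component whose image has $s\ge s_0$ vertices uses a locator of type (L2), of length $O(s)$. These have total length $O(N)$.

Every other small component $C$ is matched to a set $Q$ of size $s<s_0$, with $(C,Q)\in K_s$. It uses a locator $(s,j_C,i)$ of type (L3). We have
$$\log j_C\le\log D_s+2j_C/D_s=O(s\log\Delta)+2j_C/D_s .$$
For fixed $s$, the indices $j_C$ sum to at most $|K_s|<2\ell D_s$. The sizes of the sets $Q$ sum to $O(N)$. So these locators need $O(N\log\Delta+\ell s_0)=O(N\log\Delta)$ bits in total.

*Plans and parcels.* Apart from the locators, the plans and initial parcels have total length $O(N)$. Each initial parcel has $O(L^2\Delta)=\Delta^{O(1)}$ positions, so halving ends after $O(\log\Delta)$ levels. Each level contributes total length $O(N)$.

The run therefore has length $O(N\log\Delta)$.

*The bound $b$.* Every word above has length $\Delta^{O(1)}$. A leader sends and receives $O(L\Delta)$ claims. A site occurs on at most one initial walk, at most $\Delta+1$ times, and each position starts at most one parcel per level. So every site handles $\Delta^{O(1)}$ messages.

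For sufficiently large $c$, Algorithm 1 therefore returns YES. ∎

**Remark 1.** An embedding can be found within the same bounds. Pin the host vertices one at a time, and use the decision algorithm to keep a role for which an embedding exists. This takes polynomially many calls and adds at most $n$ pattern arcs, so it suffices to replace $N$ by $2N$.

## 5 Applications

### 5.1 Application to Topological Minors

**Corollary 1.** *For an arbitrary pattern and a directed or undirected host with $N$ vertices and edges in total, TMC can be solved deterministically in time $2^{O(N(\log\log N)^2/\sqrt{\log N})}$ and polynomial space.*

*Proof.* Passing from an undirected host to a directed one at most doubles its size. Apply Theorem 3 with $N=n+m$ and $d=1$. ∎

For a pattern of maximum degree three, being a minor is the same as being a topological minor. So the bound also holds for minor testing with such patterns, of any size.

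### 5.2 Application to Disjoint Paths and Its Optimality

**Corollary 2.** *Disjoint Paths, with any number of terminal pairs, can be solved deterministically in time $2^{o(n)}$ and polynomial space on directed or undirected $n$-vertex graphs of average degree $2^{o((\log n)^{1/4})}$. For polylogarithmic average degree, the time is $2^{O(n(\log\log n)^2/\sqrt{\log n})}$. Both bounds hold when each pair has its own set of allowed path lengths.*

*Proof.* Here $k\le n/2$. Apply Theorem 3 with $N=2n$ and $d=1+\lceil m/n\rceil$. ∎

The following standard reduction shows how much room there is for improvement.

**Proposition 1.** *A 3-CNF formula with $M$ clauses can be transformed in polynomial time into an equivalent instance of directed Disjoint Paths with $O(M)$ vertices and bounded degree.*

*Proof.* Create a vertex for each occurrence of a literal. For each variable, create a terminal pair joined by two internally disjoint paths. One passes through the positive occurrences of the variable and the other through the negative ones, and each has one further private vertex. For each clause, create a terminal pair $(s,t)$, with arcs $so$ and $ot$ for every occurrence $o$ in the clause.

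A solution must use one of the two paths of each variable. Declare the literal on the other path true. The clause pairs can then be joined if and only if every clause contains a true literal. ∎

Theorem 1 solves 3-SAT with $M$ clauses in time $2^{O(M/\sqrt{\log M})}$. Reducing the exponent in Corollary 1 by a factor of $\omega((\log\log N)^2)$ would therefore improve that bound as well.

## 6 Conclusion

We have shown that Topological Minor Containment, and hence Disjoint Paths, can be solved in time $2^{o(n+m)}$ with no restriction on the pattern or on the degrees. The exponent is within a factor of $O((\log\log(n+m))^2)$ of the one that Theorem 1 gives for 3-SAT formulas of the same size.

Our results do not give time $2^{o(n)}$ for Disjoint Paths on dense graphs, where naming a single step of a walk already costs $\Theta(\log n)$ bits. It remains to decide whether that is possible. Nor do they give time $n^{o(n)}$ for TMC on dense graphs, which had been ruled out under ETH [4]. Two further questions are whether general minor testing and Edge-Disjoint Paths admit $2^{o(n+m)}$-time algorithms.
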